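# A Characterization of Uniform Analytic Regularity for Sums of Squares of Vector Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** For real-analytic vector fields satisfying the bracket condition, in any dimension and of any step, we give a geometric condition on complex neighborhoods of a point. It is necessary and sufficient for uniform analyticity of the solutions of the associated semilinear systems, and it implies analytic regularity for all coercive second-order equations built from the fields, linear or not. It holds in the symplectic case and at certain degenerate points. It fails along Treves curves, and at every isolated degenerate point in $\mathbb R^3$.

## 1. Introduction

Let $X_1,\dots,X_q$ be real vector fields with analytic coefficients near $0\in\mathbb R^n$, whose commutators of length at most $r$ span the tangent space. If $\sum X_j^2u$ is analytic, then $u$ is smooth [H]. It is analytic when the symbol vanishes exactly to second order on a symplectic manifold [Ta, Tv1, M2, S], and in some degenerate cases [GS, DT], but not in general [BG, M1, C1].

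No general criterion is known. The one proposed by Treves [Tv2] is false [ABM]. Christ treated two variables under a generic hypothesis [C2], and asked whether some geometric condition is nearly equivalent to analytic regularity in general [C3]. For nonlinear equations, model cases appear in [TZ]. In this paper we find a necessary and sufficient condition for a uniform version of the problem, with no further hypothesis on the fields.

Let $B_\rho\subset\mathbb R^n$ and $D_\rho\subset\mathbb C^n$ be the closed balls of radius $\rho$ about $0$. A function is called holomorphic on a ball if it is so in the interior. Choose the unit of length so that the $X_j$ extend holomorphically near $D_4$, and $n$ fixed commutators of length at most $r$ are independent there. Write $XS=(X_1S,\dots,X_qS)$.

Call a compact set $K$, with $B_1\subset K\subset D_1$, *$\varepsilon$-adapted* if
$$|\operatorname{Re}XS(z)|\le\varepsilon|XS(z)|\tag0$$
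whenever $S$ is a holomorphic polynomial, $z$ is not real, and $z$ is the only point at which $\operatorname{Re}S$ attains its maximum over $K$. For a smooth strictly convex boundary, (0) says that the real-time flows of the $X_j$ cross the boundary much more slowly than their imaginary-time flows. No smoothness of $K$ is assumed. Our condition is the following.

**(A)** *For every $\varepsilon>0$ there is an $\varepsilon$-adapted set $K\subset B_1\cup D_\varepsilon$ having $0$ as an interior point.*

The property that it characterizes concerns the systems
$$u_i+\sum_{j,k}a^i_{jk}X_j^*X_ku_i=F_i(x,u_1,\dots,u_N),\qquad 1\le i\le N.\tag1$$
Here $F_i$ is a polynomial in $u$, and $a^i$ is a constant real symmetric matrix with $\mu_i\le a^i\le2\mu_i$ for some $\mu_i\in(0,1]$.

**(U)** *For every $\rho\in(0,\frac14]$ there is $\delta>0$, independent of $N$ and of the $a^i$, with this property. If the coefficients of each $F_i$ are holomorphic on $D_\rho$, with suprema whose sum is at most $\delta$, then every solution with $\max_i\|u_i\|_{C^1(B_\rho)}\le\delta$ extends holomorphically to $D_\delta$, and $|u_i|\le1$ there.*

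**Theorem 1.** *Conditions* (A) *and* (U) *are equivalent.*

Let $Ju=(u,X_ju,X_jX_ku)$, where $u$ may be complex and vector valued. Matrices $a_{jk}$ are *coercive* if $\operatorname{Re}\sum\langle a_{jk}v_k,v_j\rangle\ge c\sum|v_j|^2$ for some $c>0$ and all complex vectors $v_j$.

**Theorem 2.** *Assume* (A). *Let $u$ be a smooth solution near $0$ of $\Phi(x,Ju)=0$, where $\Phi$ is holomorphic near $(0,Ju(0))$ and the matrices $\partial\Phi/\partial(X_jX_ku)$ are coercive at that point. Then $u$ is analytic near $0$. In particular, a distribution $u$ is analytic near $0$ whenever $\sum X_j^2u$ is.*

The condition can be tested directly. Let $h_j(x,\xi)=\langle\xi,X_j(x)\rangle$ and $\Sigma=\{h=0,\ \xi\ne0\}$. By a *trajectory* we mean an integral curve of $\sum a_j(t)H_{h_j}$, where $H_{h_j}$ is the Hamilton field and $a$ is real, bounded and measurable.

**Theorem 3.** *Condition* (A) *fails in each of the following cases.*

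(a) *A trajectory contained in $\Sigma$ starts over $0$ and has nonconstant projection to $\mathbb R^n$.*

(b) *$n=3$, $q=2$, the fields are independent, and $0$ is an isolated zero of $\det(X_1,X_2,[X_1,X_2])$.*

**Theorem 4.** *Let the $X_j$ be independent. Condition* (A) *holds in each of the following cases.*

(a) *$\Sigma$ is symplectic.*

(b) *In coordinates $(x,t)\in\mathbb R^{q}\times\mathbb R$, the $X_j$ span the kernel of $dt+\sum\alpha_j(x,t)\,dx_j$. Here $\alpha_j=O(|x|^{l-1})$ for some $l\ge2$, and the part $\alpha^0$ of degree $l-1$ in $x$ at $t=0$ has $d\alpha^0$ nondegenerate for $x\neq0$.*

To compare these results with the question raised in [C1], consider two independent fields in $\mathbb R^3$. The conjecture of Treves stated there predicts failure of analyticity along horizontal curves of degenerate points, and the hope was expressed that there is no other obstruction. For property (U), Theorem 3(a) establishes the predicted failure in every dimension, while Theorem 3(b) shows that every isolated degenerate point is a further obstruction. Theorems 2 and 4(b) confirm the hope along a class of transverse curves of arbitrarily high type, without any symmetry.

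We do not claim that (A) is necessary for analytic hypoellipticity of one prescribed operator. In particular, Theorem 3 does not settle Treves's conjecture for an individual sum of squares.

Solving an equation in the complex domain to prove analyticity is classical for elliptic systems [Mo]. The closest precursors of (A) are Zerner's noncharacteristic boundaries [Z], Sjöstrand's deformations of phase space [S], and the complex domains preserved by the heat semigroup [SW, ET]. We also use the nilpotent approximation of [RS] and Stein's interpolation argument [St].

## 2. Outline of proof, and reduction to a linear estimate

An adapted set determines a Banach algebra of Hölder type, in which we prove a Schauder estimate. Conversely, (U) produces a Banach algebra, and its spectrum turns out to be an adapted set. This section states the estimate and deduces the positive results from it.

Let $\mathfrak g$ be the free nilpotent Lie algebra of step $r$ on generators $e_1,\dots,e_q$, regarded as a group with dilations $\delta_t$. Fix a basis of commutators $e_\beta$, of lengths $w_\beta$, and let $X_\beta$ be the corresponding fields. For $g\in\mathfrak g^{\mathbb C}$ let $\|g\|$ be the Euclidean norm, and put
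$$|g|=\max|g_\beta|^{1/w_\beta},\qquad z\cdot g=\exp\Big(\sum g_\beta X_\beta\Big)z.$$
With a small fixed $c_0$, define for $z\in D_2$
$$d(z)=\min\big(c_0,\ \inf\{|w|:z=z_0\cdot w,\ z_0\in K\cup B_3\}\big).$$

Set $p=2\cdot r!$ and $\alpha=1/(8r^2)$. For $f$ holomorphic on $D_2$ and $0<s\le1$ let
$$\|f\|_s=\sup|f(z)|e^{-(d(z)/s)^p}.$$
Let $\mathcal B$ consist of the functions $\sum f_i$ on $B_1$ with $\sum s_i^{-\alpha}\|f_i\|_{s_i}<\infty$, normed by the infimum of these sums. Let $\mathcal B(\rho)$ be the Banach space of their restrictions to $B_\rho$.

The series converge uniformly on $K$, so elements of $\mathcal B$ extend holomorphically to any ball $D_\delta\subset K$. Since $\|ff'\|_{\min(s,s')/2}\le\|f\|_s\|f'\|_{s'}$, we have $\|ff'\|_{\mathcal B}\le2\|f\|_{\mathcal B}\|f'\|_{\mathcal B}$. The set $K=B_1$ is trivially adapted; its space contains all the others and has the smallest norm.

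Consider operators
$$P=m-\sum a_{jk}X_jX_k+\sum b_jX_j+b_0,$$
where $m\ge0$, the $a_{jk}$ are constant and coercive, and the $b_j$ are bounded holomorphic matrices on $D_2$. Constants may depend on the bounds for the coefficients and on the coercivity constant, but never on $m$ or $K$.

**Theorem 5.** *For each sufficiently small $\rho$ there are $\varepsilon,C>0$ such that the following holds. If $K\subset B_1\cup D_\varepsilon$ is $\varepsilon$-adapted, $w\in L^2(B_\rho)$ and $Pw\in\mathcal B(\rho)$, then $Jw\in\mathcal B(\rho/2)$ and*
$$\|(mw,Jw)\|_{\mathcal B(\rho/2)}\le C\big(\|Pw\|_{\mathcal B(\rho)}+(1+m)\|w\|_{L^2(B_\rho)}\big).$$

This is proved in §3. To apply it we need cutoff functions.

**Lemma 6.** *Let $\varphi$ be bounded and Lipschitz on $\mathbb R^n$, and let $\eta\le1$. Suppose that $K=B_1$, or that $\varphi$ is affine on $B_\eta$ and $K\subset B_1\cup D_{c\eta}$, where $c$ is a small constant. Then*
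$$\|\varphi\|_{\mathcal B}\le C(\eta^{-\alpha}\sup|\varphi|+\eta^{1-\alpha}\operatorname{Lip}\varphi).$$

*Proof.* Let $\kappa^s$ be the multiple of $\exp(-\sum z_j^p/s^p)$ with integral $1$ over $\mathbb R^n$. It satisfies
$$|\kappa^s(x+iy)|\le Cs^{-n}\exp\big((C|y|^p-c|x|^p)/s^p\big).\tag2$$
Write $\varphi$ as $\varphi*\kappa^\eta$ plus the sum of $\varphi*(\kappa^s-\kappa^{2s})$ over $s=\eta/2,\eta/4,\dots$. These entire functions are bounded, respectively, by
$$C\sup|\varphi|\,e^{C|\operatorname{Im}z/\eta|^p}\qquad\text{and}\qquad Cs\operatorname{Lip}\varphi\;e^{C|\operatorname{Im}z/s|^p}.$$
If $K=B_1$ or $|z|\ge2c\eta$, then $|\operatorname{Im}z|\le Cd(z)$.

In the remaining case $|z|\le 2c\eta$, the exponential factors may be omitted. This is clear for the first term. For the others, subtract the affine function from $\varphi$. This does not change the convolution, and leaves an integral over $|x|\ge\eta$, to which (2) applies. Summing the terms at scales $c\eta$ and $cs$ gives the lemma. ∎

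Let $\chi_\eta(x)=\chi(x/\eta)$ be a smooth cutoff equal to $1$ on $B_\eta$ and supported in $B_{2\eta}$. Put $y_\eta=\chi_{2\eta}x$. If $K\subset B_1\cup D_{c\eta}$, then
$$\|\chi_\eta\|_{\mathcal B}\le C\eta^{-\alpha},\qquad\|y_\eta\|_{\mathcal B}\le C\eta^{1-\alpha}.\tag3$$
Thus for small $\eta$ we may substitute $y_\eta$ into the power series of a function $f$ holomorphic on a given ball. The result lies in $\mathcal B$ and equals $f$ on $B_{2\eta}$. Its norm is at most $C\sup|f|$, and at most $C\eta^{1-\alpha}\sup|f|$ if $f(0)=0$.

*Proof of Theorem 2.* Let $-P$ be the linearization of the equation with coefficients frozen at $0$. By Poincaré's inequality and the Lax–Milgram lemma, $P$ has a Dirichlet inverse $G$ on a small ball $B_\rho$. Theorem 5 shows that $JG:\mathcal B(\rho)\to\mathcal B(\rho/2)$ is bounded.

Let $\Pi$ be the Taylor polynomial of $u$ of degree $2$, and put $w=\chi_{2\eta}(u-\Pi)$. On $B_{2\eta}$ the equation reads $Pw=\mathcal N(x,Jw)$. Here $\mathcal N(x,\zeta)$ is holomorphic and independent of $\eta$, and both $\mathcal N$ and $\partial_\zeta\mathcal N$ vanish at $(0,0)$. Hence $Pw$ is a fixed point of
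$$F\mapsto(1-\chi_\eta)Pw+\chi_\eta\,\mathcal N(y_\eta,JGF).$$

The function $Pw$ is $O(\eta)$, with Lipschitz constant $O(1)$. By Lemma 6 and (3), on the ball $\|F\|_{\mathcal B(\rho)}\le\eta^{1/2}$ this map has norm $O(\eta^{1-2\alpha})$ and Lipschitz constant $O(\eta^{1/2-\alpha})$. Fix $\eta$ so that it is a contraction of that ball, and then choose $K$ by (A).

The map is also a contraction of the corresponding ball for $K=B_1$. That ball contains both $Pw$ and the fixed point found for $K$, so the two coincide. Therefore $w=GPw$ lies in the space $\mathcal B(\rho/2)$ of $K$, and is analytic near $0$. ∎

*Proof that* (A) *implies* (U). Fix a small $\rho'\le\rho/2$. Write the left side of (1) as $(1+L_i)u_i$, and let $G_i$ be the Dirichlet inverse of $1+L_i$ on $B_{\rho'}$. Theorem 5, applied to $\mu_i^{-1}(1+L_i)$, bounds $G_i:\mathcal B(\rho')\to\mathcal B(\rho'/2)$ uniformly.

Fix a small $\eta$, and then $K$. The function $w_i=u_i-G_i(\chi_\eta F_i(x,u))$ satisfies $(1+L_i)w_i=(1-\chi_\eta)F_i(x,u)$. Lemma 6 and Theorem 5 give $\|w_i\|_{\mathcal B(\rho'/2)}\le C\delta$. For small $\delta$, independent of $N$, the map
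$$(v_i)\mapsto\big(w_i+G_i(\chi_\eta F_i(y_\eta,v))\big)$$
is a contraction of the set $\max_i\|v_i\|_{\mathcal B(\rho'/2)}\le\frac14$. Comparison with $K=B_1$ shows, as above, that its fixed point is $u$. Decrease $\delta$ so that $D_\delta\subset K$. ∎

## 3. Proof of the linear estimate

Two standard facts will be used.

The first is the interior estimate of [H, K]. For some $e>0$, any two nested balls and any real $\nu$,
$$\|w\|_{H^{\nu+e}}^2+(1+|m|)\|w\|_{H^\nu}^2\le C\big((1+|m|)^{-1}\|Pw\|_{H^\nu}^2+\|w\|_{H^\nu}^2\big),$$
with the left side taken on the smaller ball. The usual proof is uniform for $m$ in any closed sector $|\arg m|\le\vartheta<\pi/2$, because $m$ commutes with the localizing operators and contributes a term of the right sign. Iterating the bound for the first term, and then using the second once, gives for $B'\Subset B''$
$$(1+|m|)\|w\|_{H^k(B')}\le C_k\big(\|Pw\|_{H^k(B'')}+(1+|m|)\|w\|_{H^{-k}(B'')}\big).\tag4$$

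The second is the Campbell–Hausdorff formula:
$$(z\cdot g)\cdot g'=z\cdot(gg')+O(t^{r+1})\qquad(|g|,|g'|\le t).\tag5$$
It holds also for any number of horizontal factors of total length $O(t)$. Points at Euclidean distance $e$ are related by $z'=z\cdot w$ with $|w|\le Ce^{1/r}$. It follows that
$$d(z\cdot w)\le C(d(z)+|w|),\qquad d(z)\le C|\operatorname{Im}z|^{1/r}.$$
By the implicit function theorem, the error in (5) can be absorbed into the $n$ coordinates belonging to the independent commutators. This gives a holomorphic map $\Theta$, with $\Theta_z(0,g)=g$, such that
$$(z\cdot g)\cdot g'=z\cdot\Theta_z(g,g'),\qquad\delta_{1/t}\Theta_z(\delta_tg,\delta_tg')=gg'+O(t),\tag6$$
the latter uniformly on bounded complex sets.

Adaptedness extends to every $f$ holomorphic near $D_1$, in the following form:

(7) *$\operatorname{Re}f$ attains its maximum over $K$ at some point that is either real or satisfies $|\operatorname{Re}Xf|\le\varepsilon|Xf|$.*

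To see this, approximate $f$ by polynomials, add small linear functions to make the maximum points unique, and pass to a limit. Almost every linear function $\ell$ will do, since $\max_K\operatorname{Re}(S+\ell)$ is convex in $\ell$ and so is differentiable almost everywhere.

The next lemma is the only place in this section where adaptedness is used. It says that holomorphic functions are controlled much farther from $K$ in real directions than in complex ones.

**Lemma 7.** *Let $K$ be $\varepsilon$-adapted and $z_0\in K$. Let $\gamma\in\mathfrak g^{\mathbb C}$ satisfy $\|\gamma\|\le C_0$ and $\|\operatorname{Im}\gamma\|\le\theta$, and let $|z-z_0\cdot\delta_t\gamma|\le C_0t^{r+1}$. If $\varepsilon,\theta,t$ are small, then for every $f$ holomorphic on $D_2$,*
$$|f(z)|\le\sup\{|f(z')|:d(z')\le C(\varepsilon+\theta+t)^{1/r}t\}.$$

*Proof.* We may assume $f(z)\ge0$. Put $v=z-z_0\cdot\delta_t\gamma$ and $f_0(\zeta)=f(\zeta\cdot\delta_t\gamma+v)$. By Chow's theorem, $\delta_t\operatorname{Re}\gamma=a_1\cdots a_M$ with real horizontal $a_j$ of size $O(t/M)$, where $M$ is as large as we please.

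Given $f_{j-1}$, choose a maximum point $\zeta$ as in (7). If it is real, stop. Otherwise there is a real horizontal $b_j$ with $\|b_j\|\le2\varepsilon\|a_j\|$ and
$$\operatorname{Re}\sum_k(-a_j+ib_j)_kX_kf_{j-1}(\zeta)\ge0.$$
Define $f_j(\zeta')=f_{j-1}(\zeta'\cdot(-a_j+ib_j))$. Then
$$\max_K\operatorname{Re}f_j\ge\max_K\operatorname{Re}f_{j-1}-O(M^{-2}).$$
We arrive at an index $j$ and a point $\zeta\in K$ with $|f_j(\zeta)|\ge f(z)-O(1/M)$, where either $\zeta$ is real or $j=M$.

Let $\delta_t\gamma_j=a_{j+1}\cdots a_M$. By (5), $f_j(\zeta)$ is the value of $f$ at a point within $O(t^{r+1})$ of $\zeta\cdot\delta_t(\gamma_j+O(\varepsilon+\theta))$. This point has the form $(\zeta\cdot\delta_t\gamma_j)\cdot w$ with $|w|\le C(\varepsilon+\theta+t)^{1/r}t$. In both cases $\zeta\cdot\delta_t\gamma_j\in K\cup B_3$. Let $M\to\infty$. ∎

**Lemma 8.** *Given $\rho_0$, there are $\rho_1,c,C>0$ such that the following holds when $K\subset B_1\cup D_c$. If $f$ is holomorphic on $D_{\rho_0}$ and $|f|\le e^{(d/s)^p}$ with $s\le1$, then $\|f\|_{\mathcal B(\rho_1)}\le Cs^{-\alpha}$.*

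*Proof.* Let $\Pi$ be the Taylor polynomial of $f$ of degree $\lceil As^{-p}\rceil$, with $A$ a large constant. Then $|f-\Pi|\le C$ on $D_{\rho_0/2}$, and $|\Pi|\le e^{C_1s^{-p}}$ on $D_2$.

Let $\psi=1_{B_{\rho_0/4}}*\kappa^{c_1s}$ with $c_1$ small. By (2), $|\psi|\le Ce^{C|\operatorname{Im}z/s|^p}$. Moreover, for some $c'>0$, the quantity $Ce^{-C_1s^{-p}}$ bounds $|1-\psi|$ on $D_{c'}$, and bounds $|\psi|$ where $|z|\ge\rho_0/2$ and $|\operatorname{Im}z|\le c'$.

Take $c=c'/2$, so that $|\operatorname{Im}z|\le Cd(z)$ outside $D_{c'}$. These bounds together give $\|\Pi\psi\|_{s/C}\le C$. The remainder $f-\Pi\psi$ is bounded on $D_{c'}$, so it has bounded norm in some $\mathcal B(\rho_1)$ by the remark after (3). ∎

The main step solves $Pv=f$ for a single term $f$, up to an error of smaller norm.

**Lemma 9.** *There are $\rho_1,s_0,\varepsilon,C>0$ such that the following holds when $K\subset B_1\cup D_\varepsilon$ is $\varepsilon$-adapted. If $\|f\|_s\le1$ and $s\le s_0$, then there is $v$ with*
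$$\|(mv,Jv)\|_{\mathcal B(\rho_1)}\le Cs^{-\alpha},\qquad\|f-Pv\|_{\mathcal B(\rho_1)}\le\tfrac14s^{-\alpha}.$$

*Proof.* We choose first a large number $R$, and then $s_0$ and $\varepsilon$ small in terms of $R$. Put
$$\lambda=Rs,\qquad\sigma=R^{1/2}s,\qquad\theta=R^{-r},\qquad s_1=\theta^rs.$$
Constants that depend on $R$ are written $C_R$. The symbol $E(z)$ stands for any expression $C\exp(C(d(z)/s_1)^p)$.

*Step 1: real translates.* Let $z\in D_{3/4}$, and let $g$ be real with $|g|\le c_1$, a small constant. Let $\gamma$ range over a bounded set, with $\|\operatorname{Im}\gamma\|\le\theta^r$. We claim that
$$|f((z\cdot g)\cdot\delta_\lambda\gamma)|\le e^{C(|g|/\lambda)^p}E(z).\tag8$$
Let $z'$ be the point on the left, and put $t=|g|+\lambda$. There are three cases.

- If $d(z)\ge\theta^rt$, then $d(z')\le C\theta^{-r}d(z)$, so $|f(z')|\le E(z)$.
- If $d(z)<\theta^rt$ and $t\le\theta$, then (5) and Lemma 7 bound $|f(z')|$ by the supremum of $|f|$ over $\{d\le Ct/R\}$. This is at most $e^{C(t/\lambda)^p}$.
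- If $d(z)<\theta^rt$ and $t>\theta$, then $|\operatorname{Im}z'|\le C(\varepsilon+\theta^rt)\le C\theta t^r$. Thus $d(z')\le Ct/R$, which gives the same bound.

*Step 2: a parametrix at scale $\lambda$.* Let $Y_j$ be the right-invariant field on $\mathfrak g$ generated by $e_j$, and put $\mathcal L=\lambda^2m-\sum a_{jk}Y_jY_k$. Coercivity and (4) give
$$(1+\lambda^2m)\|\varphi\|_{H^k}\le C\|\mathcal L^*\varphi\|_{H^k}$$
for test functions on a fixed ball. By duality $\mathcal L$ has a local fundamental solution, which by (4) is uniformly smooth off the origin. Cutting it off, we obtain matrices $\Gamma$ and $\mu$, supported in $|g|\le1$, such that
$$\mathcal L\Gamma=\delta_0I-\mu,\qquad(1+\lambda^2m)\|\Gamma\|_{H^{-k}}+\|\mu\|_{C^1}\le C.$$
Here $\delta_0$ is the Dirac mass.

Put $F_z(g)=f(z\cdot\delta_\lambda g)$, and define the holomorphic functions
$$v(z)=\lambda^2\int\Gamma F_z\,dg,\qquad f_1(z)=\int\mu F_z\,dg.$$
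By (8) and Cauchy's inequalities, derivatives of $F_z$ of any fixed order are bounded by $C_RE(z)$ on bounded real sets. By (6), the action of $\lambda X_j$ on $F_z(g)$ in the variable $z$ equals that of $Y_j+\lambda W_j$ in the variable $g$, where $W_j$ has bounded holomorphic coefficients. Hence
$$|mv|+|Jv|\le C_RE,\qquad|Pv-f+f_1|\le C_R\lambda E.\tag9$$

For real $g$ with $|g|\le c_1$ we also have
$$\begin{aligned}|f_1(z\cdot g)|&\le e^{C(|g|/\lambda)^p}E(z),\\ |f_1(z\cdot g)-f_1(z)|&\le(|g|/\lambda+C_R\lambda)\,e^{C(|g|/\lambda)^p}E(z).\end{aligned}\tag{10}$$
The first bound follows from (8), and it implies the second when $|g|\ge\lambda$. If $g=\delta_\lambda w$ with $|w|\le1$, then (6) gives
$$f_1(z\cdot g)=\int\mu(w^{-1}g')F_z(g')\,dg'+O(C_R\lambda E(z)),$$
and the second bound follows because $\mu$ is Lipschitz.

*Step 3: smoothing at scale $\sigma$.* Put $N(g)=\sum g_\beta^{p/w_\beta}$. Let $\kappa_\sigma$ be the multiple of $e^{-N(g)/\sigma^p}$ with integral $1$ over $\mathfrak g$, and let $V$ be the real box $|g|\le c_1$.

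Let $(\zeta,w)$ lie in a small fixed neighborhood of the origin, and put $z=\zeta\cdot w$. Let $\Xi$ be the inverse of $\Theta_\zeta(w,\cdot)$, so that $z\cdot\Xi(g)=\zeta\cdot g$. Define
$$I(\zeta,w)=\int_{\Xi(V)}f_1(z\cdot g)\kappa_\sigma(g)\,dg=\int_Vf_1(\zeta\cdot g)\,\kappa_\sigma(\Xi(g))\det\Xi'(g)\,dg.$$
Apply (6) at scale $t=|g|+A|w|$, with $A$ a large constant. It gives $\delta_{1/t}\Xi(g)=\delta_{1/t}g+O(|w|/t)$ and $\det\Xi'=O(1)$. Consequently
$$\operatorname{Re}N(\Xi(g))\ge c|g|^p-C|w|^p\qquad(g\in V).\tag{11}$$

Put $\omega=c(s_1/\sigma)^r$ with $c$ small; this depends only on $R$. We claim that, among pairs with $|\operatorname{Im}\zeta|\le\omega$, the value $I(\zeta,w)$ depends only on $z$, up to an error $O(\lambda)$.

Indeed, the solutions of $\zeta\cdot w=z$ are parametrized by $\zeta$ and by all but $n$ coordinates of $w$. Any two such pairs can therefore be joined by a path on which $|\operatorname{Im}\zeta|\le\omega$. Along it we integrate one fixed holomorphic form of top degree over the moving chain $\Xi(V)$. By Stokes' theorem only the boundary of the chain contributes. There $|\kappa_\sigma|\le Ce^{-c/\sigma^p}$ by (11), while
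$$|f_1(\zeta\cdot g)|\le C\exp\big(C(\omega^{1/r}/s_1)^p\big).$$
The choice of $\omega$ proves the claim.

On a small fixed ball $D_{\rho_0}$ choose a holomorphic $w(z)$ with $z=0\cdot w(z)$ and $w(0)=0$. Then $f_2(z)=I(0,w(z))$ is holomorphic. Take $\varepsilon\le\omega/2$. Computing $f_2$ from a pair with $\zeta\in K$ and $|w|=d(z)$, and using (10) and (11), we find
$$|f_2|\le Ce^{C(d/\sigma)^p}.\tag{12}$$
If $|\operatorname{Im}z|\le\omega$ we may use the pair $(z,0)$ instead. Then (10) gives
$$|f_2-f_1|\le(\sigma/\lambda+C_R\lambda)E.\tag{13}$$
If $|\operatorname{Im}z|>\omega$, then $d(z)\ge c\omega$, so $e^{(d/s_1)^p}\ge1/\lambda$. Since $|f_1|+|f_2|\le E$, inequality (13) holds in this case too, with a larger constant in $E$.

*Step 4: conclusion.* Lemma 8, applied to (9), (12) and (13), gives the required bound for $v$. It also gives
$$\|f-Pv\|_{\mathcal B(\rho_1)}\le C\sigma^{-\alpha}+C(R^{-1/2}+C_R\lambda)s_1^{-\alpha}\le C\big(R^{-\alpha/2}+R^{-3/8}+C_Rs\big)s^{-\alpha}.$$
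Choose $R$ large, and then $s_0$ small. ∎

*Proof of Theorem 5.* Let $\rho\le\rho_1$, and put
$$[w]=\|Pw\|_{\mathcal B(\rho)}+(1+m)\|w\|_{L^2(B_\rho)}.$$
Expand $Pw$ as in the definition of $\mathcal B$. The terms with $s_i>s_0$ sum to a bounded holomorphic function on $D_2$. Apply Lemma 9 to the other terms; the total error has at most half the norm of $Pw$. Repeating with the error, we obtain
$$Pw=Pv+f,\qquad\|(mv,Jv)\|_{\mathcal B(\rho)}+\sup_{D_2}|f|\le C[w],$$
with $f$ holomorphic.

By (4), the function $w_1=w-v$ satisfies $(1+m)\|w_1\|_{C^4(B_{3\rho/4})}\le C[w]$. Let $\Pi$ be its Taylor polynomial of degree $2$, and put $w'=\chi_\eta(w_1-\Pi)$. Then
$$Pw'=\chi_\eta(f-P\Pi)+[P,\chi_\eta](w_1-\Pi).$$
The function $f-P\Pi$ is holomorphic on $D_2$, is $O([w])$, and vanishes at $0$. The commutator term vanishes on $B_\eta$, is $O(\eta[w])$, and has Lipschitz constant $O([w])$. Lemma 6 and (3) give $[w']\le C\eta^{1-2\alpha}[w]$.

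Fix $\eta$ so that $[w']\le[w]/2$, and require $\varepsilon\le c\eta$. By Lemma 6 again, the function
$$w-w'=v+\Pi+(1-\chi_\eta)(w_1-\Pi)$$
satisfies the estimate of the theorem with right side $C[w]$. Repeat with $w'$ in place of $w$. The remainders tend to $0$ in $L^2$, and the estimates sum geometrically. ∎

## 4. Necessity

The following statement is stronger than (A), so it completes the proof of Theorem 1.

**Proposition 10.** *Assume* (U), *and let $\rho\le\frac14$. There are $c,C>0$ and $Cs$-adapted sets $K_s\subset B_1\cup D_{2\rho}$, for $0<s\le\frac12$, such that*
$$\{x+iy:|x|\le c,\ |y|\le cs\}\subset K_s\subset\{|\operatorname{Im}z|\le s\}.$$

*Proof. Step 1: an algebra of solutions.* Fix $k>n/2+2$, and give $H=H^k(B_1)$ its multiplier norm, which is equivalent to the usual one. Let $\mathcal A_0$ consist of those $f\in H$ that extend from $B_\rho$ to bounded holomorphic functions on $D_\rho$. With the larger of the two norms, it is a Banach algebra.

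For real symmetric $a$ with $1\le a\le2$, let $L_a=\sum a_{jk}X_j^*X_k$ with Dirichlet conditions on $B_1$. Put
$$T_{a,\lambda}=\tilde\chi\,\lambda(\lambda+L_a)^{-1}\tilde\chi,$$
where $\tilde\chi$ is a cutoff supported inside $B_1$ and equal to $1$ on $B_{3/4}$. Apply (4) to $e^{-i\arg\lambda/2}(\lambda+L_a)$. It shows that $T_{a,\lambda}$ is uniformly bounded on $H$ when $|\arg(\lambda-1)|\le\vartheta$, for each $\vartheta<\pi$.

Fix a small $\beta>0$. Let $\mathcal U$ be the smallest set containing all the functions
$$\beta\,T_{a,\lambda}\Big(\sum c_\gamma u^\gamma\Big),\qquad\lambda\ge1,\quad\sum\|c_\gamma\|_{\mathcal A_0}\le1.$$
Here the sum is finite, and the $u^\gamma$ are monomials, possibly empty, in members of $\mathcal U$. By induction, every member has $H$ norm at most $C\beta\le1$. Each member, together with the finitely many used in constructing it, solves a system (1) on $B_\rho$. If $\beta$ is small, (U) shows that all members are holomorphic and bounded by $1$ on a fixed ball $D_\delta$.

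Let $\mathcal A$ consist of the sums $\sum c_\gamma u^\gamma$ with $\sum\|c_\gamma\|_{\mathcal A_0}<\infty$, with the infimum norm. It is a Banach algebra, and $\mathcal A_0\subset\mathcal A\subset H$. Its elements extend boundedly to $D_\delta$. By construction, $T_{a,\lambda}$ has norm at most $1/\beta$ on $\mathcal A$ for $\lambda\ge1$.

*Step 2: interpolation.* Consider the bounded continuous functions $F$ from the strip $0\le\operatorname{Re}w\le1$ to $H$ that are holomorphic inside and bounded in $\mathcal A$ on the right edge. With the larger of these two bounds as norm, they form a Banach algebra. Let $\mathcal A_s$ be the quotient algebra of their values $F(s)$.

For $\ell>0$ and $|\vartheta|<\pi$, apply $T_{a,\lambda(w)}$ to $F(w)$, where $\lambda(w)=1+\ell e^{i\vartheta(1-w)}$. On the right edge $\lambda(w)\ge1$. It follows that
$$\sup_{j\ge1}\|T_{a,1+j^2\mu}\|_{\mathcal A_s\to\mathcal A_s}<\infty\qquad\text{if }\mu\ne0,\ |\arg\mu|<\pi(1-s).\tag{14}$$

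*Step 3: the spectrum.* Let $K_s$ be the set of points $z=(\phi(x_1),\dots,\phi(x_n))$, as $\phi$ runs over the characters of $\mathcal A_s$. It is compact and contains $B_1$. For $f$ holomorphic near $D_2$ we have $\phi(f)=f(z)$, so the spectral radius of $f$ is $\max_{K_s}|f|$.

If $\phi(\chi_\rho)\ne0$, then $z\in D_{2\rho}$, because $\|\chi_\rho\ell^j\|_{\mathcal A_0}\le Cj^k(2\rho)^j$ for every linear form $\ell$ of norm $1$. If $\phi(\chi_\rho)=0$, then for polynomials $f$,
$$|f(z)|^j=|\phi((1-\chi_\rho)f^j)|\le C\|f^j\|_{C^k(B_1)},$$
which forces $z\in B_1$. The function $F(w)=e^{(s-w)|\xi|}e^{i\xi\cdot x}$ shows that $\|e^{i\xi\cdot x}\|_{\mathcal A_s}\le C(1+|\xi|)^ke^{s|\xi|}$. Hence $|\operatorname{Im}z|\le s$.

For the other inclusion, expand an $F$ of norm $1$ in Chebyshev polynomials on a small cube about $0$. The coefficients of degree $j$ are bounded on the strip and are $O(e^{-cj})$ on the right edge. By the three lines theorem they are $O(e^{-csj})$ at $w=s$. Thus evaluation at $x+iy$ is a character of $\mathcal A_s$ when $|x|\le c$ and $|y|\le cs$.

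*Step 4: adaptedness.* Let $\operatorname{Re}S$ have its only maximum on $K_s$ at a nonreal point $z_0$. Put $f=e^{S-S(z_0)}$ and $\nu=XS(z_0)$, and let $\mu=\sum a_{jk}\nu_j\nu_k$. Suppose that $\mu$ is as in (14). The function $Q=1-\mu^{-1}\sum a_{jk}X_jS\,X_kS$ vanishes at $z_0$.

Take $\lambda=1+j^2\mu$ and let $b$ be holomorphic near $D_2$. Then
$$(1+L_a/\lambda)(\chi_\rho bf^j)=\big(\chi_\rho bQ+O(1/j)\big)f^j,$$
with the error measured in $\mathcal A_0$. Applying $T_{a,\lambda}$ recovers $\chi_\rho bf^j$. Use this for $b=1,Q,\dots,Q^{l-1}$. With norms in $\mathcal A_s$, and $A$ the bound in (14), we obtain
$$\|\chi_\rho f^j\|\le A^l\|\chi_\rho\|\,\|Q^lf^j\|+C_l\,j^{-1}\|f^j\|.$$

Choose $M$ with $\max_{K_s}|Qf^M|<1/(2A)$. Then $\|(Qf^M)^l\|\le(2A)^{-l}$ for large $l$. Since $\|f^j\|\ge1$ for all $j$, there are arbitrarily large $j$ with $\|f^{j-Ml}\|\le2\|f^j\|$. Also $\|(1-\chi_\rho)f^j\|\to0$, because $|f|<1$ on $B_1$. Divide by $\|f^j\|$ and let $j\to\infty$ through these values. The result is $1\le2^{1-l}\|\chi_\rho\|$, which is false for large $l$.

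Therefore, for every $a$ with $1\le a\le2$, either $\mu=0$ or $|\arg(-\mu)|\le\pi s$. In particular $|\operatorname{Im}\mu|\le Cs|\nu|^2$, and by linearity this holds for all real symmetric $a$ of norm at most $1$. Hence $|\operatorname{Re}\nu||\operatorname{Im}\nu|\le Cs|\nu|^2$. The choice $a=1$ gives $|\operatorname{Re}\nu|\le|\operatorname{Im}\nu|$. Together these give $|\operatorname{Re}\nu|\le Cs|\nu|$. ∎

## 5. Obstructions

Letting $s\to0$ in Proposition 10 gives a necessary condition in real phase space. It is closely related to the Lipschitz condition proposed in [C3].

**Lemma 11.** *Assume* (A), *and let $\rho\le\frac14$. There is an upper semicontinuous function $\Lambda\ge0$ on $B_1\times\mathbb R^n$, which is $1$-Lipschitz and positively homogeneous of degree $1$ in $\xi$, with the following properties. It satisfies $\Lambda\ge c|\xi|$ near $x=0$, and $\Lambda=0$ for $|x|>2\rho$. Along any trajectory over the interior of $B_1$,*
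$$|\Lambda(\mathrm{end})-\Lambda(\mathrm{start})|\le C\int|a(t)|\,|h(x(t),\xi(t))|\,dt.\tag{15}$$

*Proof.* Let $Y$ be the compact set of limit points of $(\operatorname{Re}z,\operatorname{Im}z/s)$, where $z\in K_s$ and $s\to0$. Put
$$\Lambda(x,\xi)=\max\{\xi\cdot y:(x,y)\in Y\}.$$
Only (15) needs proof, and we may suppose the trajectory to be short.

Transport $\varphi_0=\xi(0)\cdot(z-x(0))$ and $\psi_0=\sum(z_j-x_j(0))^2$ by the flow of $\sum a_j(t)X_j$. Put
$$S_t=-i\varphi_t/s-A\psi_t,\qquad M(t)=\max_{K_s}\operatorname{Re}S_t\ge0,$$
with $A$ large. The maximum points lie within $CA^{-1/2}+o(1)$ of $x(t)$ as $s\to0$. By (7), one of them satisfies $|\operatorname{Re}XS_t|\le Cs|XS_t|$; at a real interior maximum this is automatic. The function $M$ is Lipschitz, and $d\varphi_t(x(t))=\xi(t)$. Hence almost everywhere
$$|M'(t)|\le C|a(t)|\big(|h(x(t),\xi(t))|+A^{-1/2}+o(1)\big).$$

Let $s\to0$ along a sequence for which $\liminf M(0)\ge\Lambda(\mathrm{start})$. At the final time $t$, the upper limit of $M(t)$ is at most $\max_x[\Lambda(x,d\varphi_t)-A\psi_t(x)]$. By upper semicontinuity, this tends to $\Lambda(\mathrm{end})$ as $A\to\infty$. This gives one half of (15), and reversing the trajectory gives the other. ∎

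*Proof of Theorem 3.* Suppose that (A) holds.

(a) Choose $\rho$ so small that the trajectory leaves $B_{2\rho}$. Then $\Lambda$ is positive at the start and zero later. This contradicts (15), since $h=0$ along the trajectory.

(b) Choose a coordinate $t=x_3$ and a form $\theta$ that annihilates $X_1,X_2$ and equals $dt$ at $0$. Put $Z=[X_1,X_2]$ and $b=\theta(Z)$. We may assume that $b>0$ off the origin on a small closed ball, on which also $\psi(x)=\Lambda(x,\theta_x)\ge c$.

Let $w(t)=Mt-\beta/t$, with $M$ large and $\beta>0$ small. Consider $\psi e^w/b$ on the part of the ball where $t>0$. It tends to $0$ as $t\to0$, by Łojasiewicz's inequality. On the boundary sphere it is bounded independently of $\beta$. Its value at $(0,0,\beta)$ tends to infinity as $\beta\to0$. It therefore has an interior maximum point $x_0$. Thus $\psi\le\varphi$ near $x_0$, with equality at $x_0$, where $\varphi$ is a constant multiple of $be^{-w}$.

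Near $x_0$, let $V$ be the contact vector field with $\theta(V)=\varphi$, and let $v=\langle\xi,V\rangle$. Then $\{h_j,v\}=0$ on $\Sigma$, and $\Lambda\le v$ on $\Sigma$ near $\zeta_0=(x_0,\theta_{x_0})$. Since $\{h_1,h_2\}\ne0$ at $\zeta_0$, every nearby point is joined to $\Sigma$ by a trajectory of length $O(|h|)$. So (15) gives
$$\Lambda\le v+O(|h|^2)\ \text{ near }\zeta_0,\qquad\Lambda(\zeta_0)=v(\zeta_0).\tag{16}$$
As $\Lambda$ is $1$-Lipschitz in $\xi$, this implies $|V(x_0)|\le1$. Hence $Vt=\psi(x_0)+O(|x_0|)\ge c/2$ at $x_0$, if the ball is small.

Now follow the commutator loop of $H_{h_1}$ and $H_{h_2}$ from $\zeta_0$, with side $e$, in either orientation. It ends at $\zeta_0\pm e^2H_{\{h_1,h_2\}}+O(e^3)$. For this loop the right side of (15) is at most $Ce^2b(x_0)+O(e^3)$. Comparing with (16) and letting $e\to0$, we get
$$|\theta([V,Z])|\le Cb\quad\text{at }x_0,$$
with $C$ independent of $M$ and $\beta$.

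On the other hand, the Lie derivative of $\theta$ along $V$ is $(V\varphi/\varphi)\theta$. Therefore
$$\theta([V,Z])=b\,V\log(b/\varphi)=b\,w'(t)\,Vt\ge\tfrac12cMb\quad\text{at }x_0.$$
For large $M$ this is a contradiction. ∎

## 6. Construction of adapted sets

*Proof of Theorem 4(a).* Put $b(x)=\eta^2-|x|^2$ for $|x|<\eta$, and $\|\xi\|^2=|\xi|^2+b^{-4}|h(x,\xi)|^2$. We take $N$ large and then $\eta$ small. Let $A_{jk}=\{h_k,h_j\}$, which is invertible on $\Sigma$. Define
$$u_j=\{b^N|\xi|,h_j\},\qquad \gamma=-(A^{T}A+|h|^2I)^{-1}A^{T}u,$$
$$Q=b^N\|\xi\|+\frac{|\xi|^4}{\|\xi\|^4}\sum\gamma_kh_k.$$
Then $Q$ is analytic and homogeneous of degree $1$ in $\xi$, and $\{Q,h_j\}=0$ on $\Sigma$.

We have $\gamma=O(b^{N-1})$ and $|h(x,v)|\le b^2\|v\|$. So on $\|\xi\|=1$ the second term of $Q$ is $O(b^{N+1})$, and its Hessian in $\xi$ is $O(b^{N+1}\|v\|^2)$. Comparing with the first term, we find that $Q\ge\frac12b^N|\xi|$ and
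$$|Q_{\xi\xi}v|\ge cb^{N+2}|v|\qquad(|\xi|=1,\ v\perp\xi).\tag{17}$$

Within complex distance $cb^4$ of a point with $|\xi|=1$, the function $Q$ is holomorphic and $O(b^{N-2})$. On a slightly smaller neighborhood its derivatives of order at most $3$ are $O(b^{N-C_0})$, and $|\{Q,h_j\}|\le Cb^{N-C_0}|h|$. Here $C_0$ is independent of $N$.

For $|\xi|=1$ and $0\le s\le1$, put $(z,\zeta)=\exp(isH_Q)(x,\xi)$. These bounds give
$$|h(z,\zeta)-h(x,\xi)|\le Cb\,|h(x,\xi)|,\qquad z=x+is\nabla_\xi Q+O(s^2b^{2N-2C_0}),\tag{18}$$
the latter in $C^1$.

Let $K$ be the union of $B_1$ and all these points $z$. It is compact, since $z-x\to0$ as $|x|\to\eta$, and it lies in $B_1\cup D_{2\eta}$. Since $\xi\cdot\operatorname{Im}z>0$ for $s>0$, the map $(x,s\xi)\mapsto z$ has the same degree at the origin as $x+is\xi$. Thus $0$ is an interior point of $K$.

For fixed $s>0$, the map $(x,\xi)\mapsto z$ has rank $2n-1$, by (17) and (18). The flow preserves the canonical one-form, so $\zeta\cdot dz=\xi\cdot dx$ is real. At a nonreal maximum point of $\operatorname{Re}S$, therefore, $\partial S$ is a real multiple of $i\zeta$. So $XS$ is a real multiple of $ih(z,\zeta)$. By (18), $K$ is $C\eta^2$-adapted. ∎

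*Proof of Theorem 4(b). Step 1: a normal form.* Let $\theta$ be the given form. Replace $t$ by the analytic function that agrees with it on the axis $x=0$ and is constant on horizontal lifts of the rays from $x=0$. This does not change $d\alpha^0$. Up to a nonvanishing factor, $\theta$ becomes $dt+|x|^l\beta_{|x|,t}$, for an analytic family of forms $\beta_{|x|,t}$ on the unit sphere. The hypothesis says that $\beta=\beta_{0,0}$ is a contact form.

Apply Gray's stability theorem, first in $t$ at $|x|=0$ and then in $|x|$. Its isotopies are analytic and tangent to the contact planes, so no term in $d|x|$ appears. We obtain polar coordinates $(t,R,\omega)$ in which $\theta$ is a nonvanishing multiple of $dt+R^l\beta$. In these coordinates $x=R\Psi(t,R,\omega)$, where $\Psi$ is analytic up to $R=0$ and $\omega\mapsto\Psi/|\Psi|$ is a diffeomorphism.

*Step 2: deformations that keep the horizontal planes.* Let $\varphi(t,R)$ be a smooth function of small support, equal to $1$ near $(0,0)$ and independent of $R$ for small $R$. Put $\tau=R^{-l}$ and $Q=\sigma\tau\varphi$, with $\sigma$ real and small. Let $W$ be the Reeb field of $\beta$. Define a map $z_\sigma$ into $\mathbb C^n$ by
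$$t'=t+iQ_\tau,\qquad\tau'=\tau-iQ_t,\qquad\omega'=\exp\big(i(Q-\tau Q_\tau)W\big)\omega.$$
Here $R'=R(1-i\sigma\varphi_t)^{-1/l}$, and $Q-\tau Q_\tau$ vanishes near the axis. Hence $z_\sigma-\mathrm{id}$ has small support and Lipschitz constant $O(\sigma)$. Near the origin, $\partial_\sigma z_\sigma=i\partial_t+O(|x|)$. Direct calculation gives
$$\tau'dt'+\omega'^*\beta=\tau\,dt+Q_t\,dQ_\tau+\beta,$$
which is a real form.

It follows that for each real point $y$ and each real unit vector $a$, there is a curve issuing from $y$ whose image under $z_\sigma$ has initial velocity $\sum(a_j+O(\sigma))X_j$. Off the axis, take it tangent to the kernel of this real form. On the axis, take a ray on which $t$ and $\omega$ are constant.

*Step 3: thickening.* Fix a smooth $e_0$ with $0\le e_0\le1$ and $e_0(0)=1$, supported close to the origin where $\varphi=1$. For small $s$ put $e=s^2e_0$. Let $K$ be the union of $B_1$ and the points
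$$z=z_\sigma(y)+ie(y)\sum v_jX_j(z_\sigma(y)),\qquad v\in\mathbb R^q,\quad|\sigma|\le s(1-|v|^2).$$
This map has an invertible differential at $(y,\sigma,v)=0$, so $0$ is an interior point of $K$ by Brouwer's theorem. The nonreal part of $K$ is as small as we please.

At a nonreal maximum point of $\operatorname{Re}S$, put $\nu=\partial S$. Moving $y$ along the curves of Step 2 gives
$$|\operatorname{Re}XS|\le Cs|XS|+Ce|v||\nu|.\tag{19}$$
If $e|v|=0$, or if $|XS|\ge c|\nu|$ for a small fixed $c$, the right side is at most $Cs|XS|$.

Otherwise $\nu$ is close to a multiple of $dt$. Moving $y$ in the $t$ direction gives $\operatorname{Re}\nu_t=O(s|\nu|)$, and hence $|\partial_\sigma\operatorname{Re}S|\ge|\nu|/2$. Replacing $v$ by $(1-\delta)v$ allows $\sigma$ to change by $\pm2\delta s|v|^2+O(\delta^2)$. Maximality therefore implies
$$s|v|^2|\nu|\le e|v|\big(|XS|+Ce|v||\nu|\big).$$
Thus $|v||\nu|\le2s|XS|$, and (19) shows that $K$ is $Cs$-adapted. ∎
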